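\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\h}{\hbar}
\newcommand{\e}{\mathsf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\tr}{\mathsf T}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cochar}{Cochar}

\title[A first order criterion for 3d mirror symmetry]{Symplectic resolutions: Stable envelopes and a first order criterion for their 3d mirror symmetry}
\author{Claude}
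\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion, stated in ordinary equivariant cohomology, for two polarized symplectic resolutions with isolated fixed points to have 3d mirror symmetric elliptic stable envelopes. It suffices that the predicted identity holds to first order in $\h$ and that the rational R-matrices of the two varieties commute, up to an explicit twist. When the tangent weights are primitive, the second condition follows from the first. Mirror symmetry is then equivalent to an equality of counts of invariant rational curves, with weights and degrees exchanged. The proof builds the stable envelopes of both varieties from one flat grid of R-matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 3d mirror symmetry conjecture of Aganagic and Okounkov predicts a large system of $\vartheta$-function identities for each dual pair of symplectic resolutions. Published proofs treat one family of varieties at a time, and rely on formulas or constructions special to that family. This paper identifies a general mechanism behind the identities. It reduces them to linear algebra in equivariant cohomology, and it requires no quiver, brane diagram, or other presentation of the varieties.

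\subsection{Stable envelopes}
Let $X$ be a symplectic resolution with a torus action having finitely many fixed points. The fixed point restrictions of its elliptic stable envelopes \cite{AO,O}, suitably normalized, form a unipotent matrix $S(a,z,\h)$. Here $a$ is the equivariant variable, $z$ is the K\"ahler variable, and $\h$ comes from the scaling of the symplectic form. All variables are additive. For $T^*\mathbb P^1$, up to signs and shifts of the variables,
\[
S=\begin{pmatrix}1&\vartheta(\h)\,\delta(a,z)\\0&1\end{pmatrix},
\qquad \delta(a,z)=\frac{\vartheta(a+z)}{\vartheta(a)\vartheta(z)}.
\]
In general $S$ is complicated, but its linear term in $\h$ remains simple. It is a combination of functions $\delta$ with constant coefficients, and these are read off from the classical r-matrices of Maulik and Okounkov \cite{MO}.

\subsection{3d mirror symmetry}
For a dual pair $X,X^!$ the conjecture reads
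\begin{equation}\label{M}
S(a,z,\h)=S^!(z,a,-\h)^{\tr}.
\end{equation}
It was proved for Grassmannians in \cite{RSVZ1}, for full flag varieties in \cite{RSVZ2,RW}, and for hypertoric varieties in \cite{SZ}. Botta and Rim\'anyi \cite{BR} proved it for all bow varieties of finite type A, by a reduction to full flag varieties. These results do not tell us which property of an arbitrary pair $X,X^!$ makes \eqref{M} true.

\subsection{The Main Theorems}
Assume that the two sides of \eqref{M} have the same quasi-periods in $a$ and $z$. This is a condition on weights at fixed points, see Section~\ref{sec:pairs}.

\medskip
\noindent{\bf Main Theorem A.} (Theorem \ref{thmA} below.) {\em If \eqref{M} holds modulo $\h^2$, and the cohomological R-matrices of $X$ and $X^!$ commute in the sense of condition \eqref{H}, then \eqref{M} holds.}

\medskip
\noindent{\bf Main Theorem B.} (Theorem \ref{thmB} below.) {\em Suppose that the tangent weights of $X$ and $X^!$ are primitive. Then \eqref{M} holds if and only if it holds modulo $\h^2$. This happens if and only if, between any two fixed points, the signed count of invariant curves of weight $\alpha$ and degree $\beta$ in $X$ matches that of weight $\beta$ and degree $\alpha$ in $X^!$.}

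\medskip
Theorem A allows arbitrary weights. The hypothesis of Theorem B holds for the cotangent bundles of full flag varieties, for smooth hypertoric varieties, and for the weights $a_i-a_j$ that occur in \cite{BR}. For $T^*(G/B)$, with the adjoint torus, there is one curve for each pair $w,s_\alpha w$ in the Weyl group. The matching of curves then expresses that a reflection on the left is also a reflection on the right.

We do not know whether the commutation hypothesis can be dropped when the weights are not primitive.

\subsection{The proof}
Each torsion point of the elliptic curve determines a fixed locus of $X$, and hence a rational R-matrix. We multiply these R-matrices along the horizontal rows of the plane, and we do the same for $X^!$. A differential equation shows that the resulting products form a flat connection on a square grid. Parallel transport to infinity in one direction has exactly the poles of $S$. In the other direction it has exactly the poles of $S^!$. The ratio of the two transports therefore equals both sides of \eqref{M}. For Theorem B we derive the commutation from Gromov--Witten theory and an algebraic lemma.

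The closest earlier work is that of Kononov and Smirnov \cite{KS1,KS2}. They related limits of elliptic stable envelopes to fixed loci of finite subgroups and, assuming mirror symmetry, identified wall-crossing for $X$ with R-matrices of $X^!$. See also \cite{K,Sm2}. Our implication goes in the opposite direction.

Several other ingredients have precedents. Stable envelopes appear as monodromy in \cite{AO}, and the monodromy of quantum connections is compared with wall-crossing in \cite{Sm1,Z}. Stokes matrices give R-matrices in \cite{TX}. Infinite products lead from rational to trigonometric and elliptic structures in \cite{RF,GT}. Our normalized solutions are of the kind used in inverse scattering \cite{BC}. The curve counts follow \cite{BMO,MO}, and stable envelopes modulo $\h^2$ were used for affine Grassmannian slices by Danilenko \cite{D}.

\section{Elliptic stable envelopes}

Let $E=\C/(\Z+\Z\tau)$ with $\operatorname{Im}\tau>0$. Let $\vartheta$ be the odd theta function with $\vartheta'(0)=1$, and put $\e(x)=e^{2\pi i x}$.

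\subsection{Definition}
Let $X$ be a smooth holomorphic symplectic variety, projective and birational over an affine variety. A torus $T$ acts on $X$ and scales the symplectic form nontrivially. A subtorus $A$ of codimension one preserves the form, and $X^A$ is finite. We fix the following data.
\begin{itemize}
\item A polarization $TX=T^{1/2}+\h\,(T^{1/2})^\vee$ in $K_T(X)$. Thus tangent weights come in pairs $w$, $\h-w$.
\item A linear splitting $\operatorname{Lie}T=\operatorname{Lie}A\oplus\C$ with coordinates $(a,\h)$. The restriction of a weight $w$ to $A$ is denoted by $\alpha$.
\item A chamber $\mathfrak C$, which gives $T_pX=N_p^+\oplus N_p^-$.
\item A lattice $\Lambda$ mapping to $\operatorname{Pic}_T(X)$, whose image contains an ample class. The weight of $z\in\Lambda\otimes\C$ at $p$ is written $\kappa_p(a,z)+\h v_p(z)$.
\end{itemize}
Let $\Stab(p)$ be the elliptic stable envelope for the line bundle $\Theta(T^{1/2})\otimes\mathcal U$, where $\mathcal U$ is the K\"ahler line bundle at the point $z-\frac\h2\det T^{1/2}$. For a line bundle with Chern root $\ell$, the corresponding factor of $\mathcal U$ has the meromorphic section $\vartheta(\ell+z)/\vartheta(\ell)$.

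By \cite[Theorem 1]{O}, for generic $z$ and small $\h$ this is a holomorphic section. It is supported on the attracting cells of the points $q\le p$, and $\Stab(p)|_p=\vartheta(N_p^-)$. Put
\begin{equation}\label{defS}
S_{qp}=\varepsilon_p\varepsilon_q\,\frac{\Stab(p)|_q}{\Stab(q)|_q},
\end{equation}
where $\varepsilon_p$ is $-1$ to the rank of the attracting part of $T^{1/2}_p$. The quasi-periods of $S_{qp}$ in $a$ and $z$ are given by $Q_q-Q_p$, where
\[
Q_p=\kappa_p(a,z)+\h u_p(a)+\h v_p(z),\qquad u_p=\tfrac12\sum_{w\in N_p^+}\alpha .
\]
Functions of the fixed point, such as $\kappa,u,v$ or products over $N^+$, are regarded as diagonal matrices.

\subsection{R-matrices}
For a subgroup $\Gamma\subset A$, the fixed locus $X^\Gamma$ is symplectic and inherits a polarization. Let $C$ be the matrix \eqref{defS} for the \emph{cohomological} stable envelopes of $X^\Gamma$. By orthogonality \cite[Theorem 4.4.1]{MO}, the opposite chamber has the matrix $(C^\tr)^{-1}$. Hence the R-matrix between the two chambers is
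\[
R=C^\tr DC,\qquad D=\prod_{w\in (N^+)^\Gamma}\frac{w-\h}{w}.
\]
Let $\bs=\sigma+s\tau$ with $\sigma,s\in\Cochar(A)\otimes\Q$. We write $X^\bs,C_\bs,D_\bs,R_\bs$ when $\Gamma$ is generated by $\e(\sigma)$ and $\e(s)$.

\subsection{Candidate pairs}\label{sec:pairs}
A \emph{candidate pair} consists of two varieties $X,X^!$ as above, identifications $\Lambda=\Cochar(A^!)$ and $\Lambda^!=\Cochar(A)$, and a bijection of fixed points together with a sign for each point. We use the signed bijection to identify the spaces on which the matrices of $X$ and $X^!$ act. We require that the chamber of each variety contains an anti-ample class of the other, and that
\begin{equation}\label{Q}
Q_p(a,z,\h)+Q^!_p(z,a,-\h)\quad\text{is independent of }p.
\end{equation}
Shifts of the variables by multiples of $\h$ are absorbed in the choice of the two splittings.

The commutation condition is the following. For all rational $\bs=\sigma+s\tau$ and $\bt=\rho+t\tau$, and all values of the variables of the two R-matrices,
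\begin{equation}\label{H}\tag{H}
\big[\Ad\e(\kappa(\sigma,t))\,R_\bs\ ,\ \Ad\e(\kappa(s,\rho))\,R^!_\bt\big]=0 .
\end{equation}

\subsection{Reduction to rank one}\label{sec:rankone}
Choose integral anti-ample classes $\nu\in\mathfrak C$ and $\lambda\in\mathfrak C^!$. Since they range over the lattice points of open cones, it suffices to prove \eqref{M} on each plane $\C\nu\times\C\lambda$. On this plane $a$ and $z$ are complex numbers, and the $\alpha$ of an attracting weight is a positive integer.

Put $d=\kappa(\nu,\lambda)$. The \emph{weight} of a matrix entry is its eigenvalue under $[d,\cdot\,]$. Computing degrees of invariant curves shows that $S-1$ and $C_\bs-1$ have only positive weights. Let $m_\alpha$ be the diagonal matrix of multiplicities of $\alpha$ in $N^+$, so that $u=\frac12\sum\alpha m_\alpha$. Then
\begin{equation}\label{auto}
S(a+1)=S(a),\qquad S(a+\tau)=\Ad\e(-zd-\h u)\,S(a).
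\end{equation}

Now $\bs\in\Q+\Q\tau$, and $X^\bs$ depends only on the order of $\bs$ in $E$. All weights in $R_\bs$ are divisible by this order. The matrices $C_\bs(x)$ and $R_\bs(x)$ are power series in $\h/x$. Write $R_\bs=1+\h r_\bs/x+\cdots$, and let $r_\bs^\pm$ be the parts of $r_\bs$ of positive and negative weight.

\begin{lemma}\label{chev}
We have
\[
c:=C_\bs^{-1}(xd+\h v)C_\bs=xd+\h v+\h[d,r^+_\bs],\qquad R_\bs\, c=c^\tr R_\bs .
\]
A diagonal matrix that commutes with $r_\bs$ commutes with $R_\bs$.
\end{lemma}

\begin{proof}
The stable envelopes form a basis of the equivariant Borel--Moore homology of the attracting set, and they all have the same degree on a given component. The matrix $c$ is multiplication by a divisor in this basis, so it is linear in $(x,\h)$. Its terms are found from $C_\bs=1+\h r^+_\bs/x+\cdots$. The second formula follows from the first. The last claim holds because the first formula determines $C_\bs$ recursively.
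\end{proof}

\subsection{A characterization by poles}
From now on matrices are formal power series in $\h$, and analytic statements are meant coefficient by coefficient. The symbol $\Hol$ denotes a matrix that is holomorphic in $a$ near the point under discussion.

For $\zeta=\zeta_1+\zeta_2\tau\in\Q+\Q\tau$ define
\[
\chi_\zeta(w)=\e\big(\tfrac\h2(\lceil\zeta_2\rceil-\tfrac12)\big)
\prod_{k<\zeta_2}\frac{1-\e(w-\h-k\tau)}{1-\e(w-k\tau)}\cdot
\begin{cases}
(2\pi)^\h\dfrac{\Gamma(\bar w)}{\Gamma(\bar w-\h)}&\zeta_2\in\Z,\\[2mm]
|2\sin\pi\zeta_2|^\h&\zeta_2\notin\Z,
\end{cases}
\]
where $k$ runs over integers and $\bar w=w-\zeta_2\tau-\lceil\zeta_1\rceil+1$. This function is invertible near $w=\zeta$. The product $\e(-\h\zeta_2/2)\chi_\zeta(w)$ depends only on $w-\zeta$ and on the image of $\zeta$ in $E$. The product formula for $\vartheta$ and the reflection formula for $\Gamma$ give
\begin{equation}\label{refl}
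\frac{\chi_\zeta(w)}{\chi_{-\zeta}(\h-w)}=\frac{\vartheta(w-\h)}{\vartheta(w)}\cdot
\begin{cases}\frac{w-\zeta}{w-\zeta-\h}&\zeta\in\Z+\Z\tau,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Put $\Xi_\bs=\prod_{w\in N^+}\chi_{\alpha\bs}(w)$.

\begin{proposition}\label{char}
For generic $z$, the matrix $S$ is holomorphic in $a$ away from the torsion points. Near $a=\bs=\sigma+s\tau$ it has the form
\begin{equation}\label{local}
\Xi_\bs^{-1}\,\e(-szd)\,C_\bs(a-\bs)\cdot\Hol .
\end{equation}
If another matrix $U$ has these properties and satisfies \eqref{auto}, then $S^{-1}U$ has weight zero and is independent of $a$.
\end{proposition}

\begin{proof}
Poles can only come from the denominators in \eqref{defS}. Near $\bs$, the elliptic cohomology of $X$ is the equivariant cohomology of $X^\bs$ with holomorphic coefficients \cite{G}. There $\Theta(T^{1/2})$ is trivialized by $\vartheta(T^{1/2})/\eu(T^{1/2,\bs})$, where the denominator is the Euler class of the fixed part. Trivializing $\mathcal U$ as well, we get
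\[
\Stab(p)|_q=\e\Big(-szd_q+\tfrac{s\h}2\sum_{w\in T^{1/2}_q}\alpha\Big)\frac{\vartheta(T_q^{1/2})}{\eu(T_q^{1/2,\bs})}\,f_p|_q .
\]
Here $f_p$ is a class on $X^\bs$ supported on the attracting set. It is therefore a holomorphic combination of the cohomological stable envelopes of $X^\bs$.

The difference $T_q^{1/2}-N_q^-$ has the form $W-\h W^\vee$. So \eqref{refl} gives
\[
\frac{\vartheta(T^{1/2}_q)\,\eu(N_q^{-,\bs})}{\vartheta(N_q^-)\,\eu(T_q^{1/2,\bs})}
=\varepsilon_q\,\varepsilon^\bs_q\,(\Xi_\bs^{-1})_q\prod_{w\in T_q^{1/2}}\chi_{-\alpha\bs}(\h-w),
\]
where $\varepsilon^\bs_q$ is the sign for $X^\bs$. The last product, multiplied by $\e(\frac{s\h}2\sum\alpha)$, is the restriction to $q$ of a characteristic class of $T^{1/2}|_{X^\bs}$. It can be absorbed in $f_p$, and \eqref{local} follows.

The factor $\Hol$ for $S$ is triangular with invertible diagonal. Hence $S^{-1}U$ is entire in $a$ and satisfies \eqref{auto}. Its Fourier expansion gives the last claim.
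\end{proof}

\subsection{The first order term and the mirror side}
By M\"obius inversion there are unique matrices $b_{\alpha\beta}$ of weight $\alpha\beta$, for integers $\alpha,\beta>0$, such that
\begin{equation}\label{r}
r_{\sigma+s\tau}=\sum_{\alpha\sigma,\,\alpha s\in\Z}\frac1\alpha\Big(\sum_\beta(b_{\alpha\beta}+b_{\alpha\beta}^\tr)-m_\alpha\Big).
\end{equation}
Comparing residues in Proposition \ref{char} gives
\begin{equation}\label{first}
S=1+\h\sum_{\alpha,\beta} b_{\alpha\beta}\,\delta(\alpha a,\beta z)+O(\h^2).
\end{equation}
The functions $\delta(\alpha a,\beta z)$ are linearly independent. So \eqref{M} holds modulo $\h^2$ exactly when $b^!_{\beta\alpha}=-b_{\alpha\beta}^\tr$. In particular this condition involves only cohomology.

Primes will denote the objects attached to $X^!$ with the \emph{opposite} cocharacter $-\lambda$. Thus $R'_\bt(x)=R^!_\bt(-x)^{-1}$. The matrix
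\[
S'(a,z,\h)=\big(S^!(-a,-z,\h)^\tr\big)^{-1}
\]
satisfies the primed versions of \eqref{auto} and Proposition \ref{char}. This follows from orthogonality, and from the fact that the product of the $\chi$ over all tangent weights is a characteristic class. Equation \eqref{M} becomes
\begin{equation}\label{M2}
S(a,z,\h)\,S'(-z,-a,-\h)=1 .
\end{equation}
After adding irrelevant scalars to $d',v,v'$, condition \eqref{Q} says that
\begin{equation}\label{uv}
d'=d,\qquad v=\tfrac12\sum_\beta\beta m'_\beta,\qquad v'=\tfrac12\sum_\alpha\alpha m_\alpha .
\end{equation}
The first order condition says that $b'_{\beta\alpha}=-b_{\alpha\beta}$.

\section{Rows of R-matrices}\label{sec:rows}

In this section we work in rank one and assume the first order condition and \eqref{H}. Let $n_0$ be a common multiple of all the $\alpha$, all the $\beta$, and all nonzero weights of $[d,\cdot\,]$. Elements of $\frac1{n_0}\Z$ are called \emph{walls}, and the open intervals between consecutive walls are called \emph{alcoves}.

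We fix a wall $s$ and study the row $\mathbb R+s\tau$. Within this section $a$ stands for $a-s\tau$, also inside the weights $w$. We abbreviate $R_\sigma=R_{\sigma+s\tau}(a-\sigma)$, and likewise $C_\sigma$, $D_\sigma$, $r_\sigma$.

\subsection{Averages}
For a wall $t$ put
\[
K=\sum_{\alpha s,\,\beta t\in\Z}(b_{\alpha\beta}+b^\tr_{\alpha\beta}),\qquad
m_{(s)}=\sum_{\alpha s\in\Z}m_\alpha,\qquad m'_{(t)}=\sum_{\beta t\in\Z}m'_\beta ,
\]
and $\Omega=K-m_{(s)}$, $\Omega^*=K+m'_{(t)}$. We write $\Omega^*_t$ when $t$ varies. The matrices $m_{(s)}$ and $m'_{(t)}$ record half the dimension of a fixed locus. They are constant on its components, so they commute with $K$.

Let $R^t_\sigma=\Ad\e(\sigma td)R_\sigma$. By \eqref{r}, the sum of $\Ad\e(\sigma td)\,r_\sigma$ over the walls $\sigma\in[0,n_0)$ equals $n_0\Omega$. The corresponding primed sum equals $-n_0\Omega^*$. Hence \eqref{H} implies
\begin{equation}\label{comm}
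[\Omega^*,R^t_\sigma]=0 .
\end{equation}

\begin{lemma}\label{P}
The product
\[
P=\lim_{M\to\infty}M^{\h\Omega}\Big(\prod_{|\sigma|<M}R^t_\sigma\Big)M^{-\h\Omega},
\]
with larger $\sigma$ to the left, converges for $a\notin\frac1{n_0}\Z$. It satisfies $P(a+1)=\Ad\e(td)P(a)$, and it tends exponentially fast to $\e(-\h\Omega/2)$ as $\operatorname{Im}a\to+\infty$.
\end{lemma}

\begin{proof}
The product over an interval $[\sigma,\sigma+n_0)$ is $1+\h n_0\Omega/(a-\sigma)+O(|a-\sigma|^{-2})$. It can be written as
\[
(a-\sigma-n_0)^{-\h\Omega}\,\big(1+O(|a-\sigma|^{-3/2})\big)\,(a-\sigma)^{\h\Omega},
\]
because conjugation by the powers costs only logarithms. The product telescopes. This gives the convergence and the limit. The periodicity is clear, and it makes the approach to the limit exponential.
\end{proof}

\subsection{A differential equation}
For real $\sigma$ define the symmetric sum
\[
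B_\sigma(\xi)=\sum_t\frac{\Ad\e(-\sigma td)\,\Omega^*_t}{\xi-t}.
\]
If $\sigma$ is not a wall, and $\{\cdot\}$ is the fractional part, then
\begin{equation}\label{B}
B_\sigma=\sum_{\alpha s\in\Z,\ \beta}2\pi i\beta\,
\frac{\e(\beta\xi\{-\alpha\sigma\})\,b_{\alpha\beta}+\e(\beta\xi\{\alpha\sigma\})\,b^\tr_{\alpha\beta}}{\e(\beta\xi)-1}
+\sum_\beta\pi\beta\cot(\pi\beta\xi)\,m'_\beta .
\end{equation}
For such $\sigma$ consider
\[
\partial_\xi\Phi=L_\sigma\Phi,\qquad L_\sigma=2\pi i\,xd-\h B_\sigma(\xi),\qquad x=a-\sigma .
\]
If $\sigma_1,\sigma_2$ lie in one alcove, multiplication by $\e((\sigma_1-\sigma_2)\xi d)$ takes solutions for $\sigma_1$ to solutions for $\sigma_2$. At a wall we denote one-sided limits by $\sigma\pm$.

\begin{lemma}\label{inter}
For every wall $\sigma$ we have $R_\sigma L_{\sigma-}=L_{\sigma+}R_\sigma$.
\end{lemma}

\begin{proof}
We have $B_{\sigma\pm}=B_\sigma\pm\pi i[d,r_\sigma]$, and by \eqref{uv},
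\[
B_\sigma(i\infty)=-\pi i\big([d,r_\sigma^+]-[d,r_\sigma^-]+2v\big).
\]
With $c$ as in Lemma \ref{chev}, this gives
\[
L_{\sigma-}=2\pi i\,c-\h\big(B_\sigma-B_\sigma(i\infty)\big),\qquad
L_{\sigma+}=2\pi i\,c^\tr-\h\big(B_\sigma-B_\sigma(i\infty)\big).
\]
By \eqref{comm}, $B_\sigma$ commutes with $R_\sigma$. Now apply Lemma \ref{chev}.
\end{proof}

A family of fundamental solutions indexed by $\sigma$ is called \emph{flat} if its members are related by the exponentials above inside alcoves, and by $R_\sigma$ across walls.

\subsection{Two kinds of solutions}
On the upper half plane there is a unique Frobenius solution
\[
\Phi^\infty_\sigma=\big(1+\text{positive powers of }\e(\xi)\big)\,\e\big(\xi(xd+\h v)\big).
\]
In weight $n$ the exponents lie in $-n\sigma+\Z$. Resonances therefore occur only when $a$ is a wall.

As $\sigma$ approaches a wall from the left, only exponents of positive weight tend to zero. From the right, only those of negative weight do. So the limiting constant terms are the unipotent matrices that diagonalize $c$ and $c^\tr$:
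\begin{equation}\label{frob}
\Phi^\infty_{\sigma-}=H_-(\xi)\,\e(\xi c)\,C_\sigma^{-1},\qquad
\Phi^\infty_{\sigma+}=H_+(\xi)\,\e(\xi c^\tr)\,C_\sigma^\tr .
\end{equation}
Here $H_\pm$ are the Frobenius series with constant term $1$. Their recursions invert $k-\operatorname{ad}c$ and $k-\operatorname{ad}c^\tr$ for $k>0$, so $H_\pm$ are holomorphic at $x=0$. By uniqueness $R_\sigma H_-=H_+R_\sigma$, and hence
\begin{equation}\label{jump}
R_\sigma\Phi^\infty_{\sigma-}=\Phi^\infty_{\sigma+}D_\sigma .
\end{equation}

Next let $I$ be an alcove and consider the strip $\operatorname{Re}\xi\in I$. Let $\gamma(\xi)$ be the continuation to this strip of $\prod_\beta|2\sin\pi\beta\xi|^{-\h m'_\beta}$. As $\xi\to i\infty$ it is asymptotic to $\e(\h v\xi)\varphi_I^{-1}$, where
\[
\varphi_I=\e\Big(\tfrac\h2\sum_\beta\big(\lfloor\beta t\rfloor+\tfrac12\big)m'_\beta\Big),\qquad t\in I .
\]
The substitution $\Phi=\gamma Z\,\e(x\xi d)$ gives $\partial_\xi Z=2\pi ix[d,Z]-\h B^\circ Z$. By \eqref{B}, the matrix $B^\circ$ has no part of weight zero and decays exponentially at both ends of the strip.

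For $\operatorname{Re}x\neq0$ there is a unique bounded solution with $Z(i\infty)=1$. It is found order by order: a component of weight $n$ is integrated from $-i\infty$ if $n\operatorname{Re}x>0$, and from $+i\infty$ otherwise. Denote the resulting solution by $\Phi^I_\sigma$. The integrals show that it is holomorphic in $a$ for $\operatorname{Re}x\ne0$, and that
\begin{equation}\label{large}
Z=1+O(1/\sigma)
\end{equation}
as $\sigma\to\pm\infty$ in a fixed class modulo $n_0$. By uniqueness, the $\Phi^I_\sigma$ are compatible with moving $\sigma$ inside an alcove, as long as $\operatorname{Re}x\neq0$.

Let $\xi\to i\infty$ in the constant matrix $(\Phi^\infty_\sigma)^{-1}\Phi^I_\sigma$. We see that it equals $\varphi_I^{-1}$ plus terms whose weights have the sign of $\operatorname{Re}x$. Moreover $\Phi^I$ satisfies \eqref{jump} when $\operatorname{Re}x\neq0$. Indeed, the constant matrix $(\Phi^I_{\sigma+})^{-1}R_\sigma\Phi^I_{\sigma-}$ has weight zero, since any other weight would cause exponential growth at one end of the strip. The triangularity just observed and \eqref{jump} then identify it with $D_\sigma$.

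To remove the factors $D_\sigma$, define
\begin{gather*}
G^-_\sigma=\prod_{\alpha s\in\Z}(2\pi)^\h\frac{\Gamma(w-\lfloor\alpha\sigma\rfloor)}{\Gamma(w-\h-\lfloor\alpha\sigma\rfloor)}\prod_{\alpha s\notin\Z}|2\sin\pi\alpha s|^\h,\\
\Delta_s=\prod_{\alpha s\in\Z}\frac{\sin\pi(w-\h)}{\sin\pi w},\qquad G^+_\sigma=G^-_\sigma\Delta_s^{-1},
\end{gather*}
with products over $w\in N^+$. Then $G^\pm_{\sigma+}=D_\sigma G^\pm_{\sigma-}$. For $\epsilon=\pm$ let $\Psi^{\epsilon,I}$ be the flat family that equals $\Phi^I_\sigma G^\epsilon_\sigma$ when $\epsilon(\sigma-\operatorname{Re}a)>0$. The matrices
\[
\Pi^{\epsilon,I}=\Ad\e(-szd)\big((\Phi^\infty G^\epsilon)^{-1}\Psi^{\epsilon,I}\big),\qquad
\cR_{s,I}=\Ad\e(-szd)\big((\Psi^{+,I})^{-1}\Psi^{-,I}\big)
\]
are independent of $\xi$ and $\sigma$.

\begin{proposition}\label{Pi}\leavevmode
\begin{enumerate}
\item $\Pi^{+,I}\cR_{s,I}=\Delta_s\Pi^{-,I}$.
\item $\Pi^{\epsilon,I}-\varphi_I^{-1}$ has only weights of sign $-\epsilon$, and
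$\Pi^{\epsilon,I+1}=\e(-ad-\h v)\,\Pi^{\epsilon,I}\,\e(ad)$.
\item $\Pi^{-,I}$ is holomorphic in $a$ away from the walls. Near a wall $\sigma$ it equals $(G^-_{\sigma-})^{-1}\e(-szd)\,C_\sigma\cdot\Hol$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds by definition. The triangularity in (2) was shown above, and the shift formula follows from $L_\sigma(\xi+1)=\Ad\e(-\sigma d)L_\sigma(\xi)$. For (3), note that $\Phi^I_{\sigma-}$ is holomorphic at $a=\sigma$, because it can be computed at any point of the alcove to the left. Now use \eqref{frob}.
\end{proof}

\subsection{Behavior at a singular point}
Let $t$ be a wall with adjacent alcoves $I_-<I_+$. Consider the model equation
\begin{equation}\label{model}
\frac{dF}{d\theta}=-\frac\h\theta\,\big(\Ad\e(\theta d)K\big)F .
\end{equation}
Since $K$ has no part of weight zero, integration by parts gives solutions $F_\pm=1+O(1/\theta)$ as $\theta\to\pm\infty$. Put $M_\pm=\lim_{\theta\to\pm0}|\theta|^{\h K}F_\pm(\theta)$. These constants depend only on $d$ and $\h K$.

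Let $k(\alpha,s)$ be $2\pi\alpha$ if $\alpha s\in\Z$, and $|2\sin\pi\alpha s|$ otherwise. Put
\begin{gather*}
\gamma_t=\prod_\beta k(\beta,t)^{-\h m'_\beta},\qquad \gamma'_s=\prod_\alpha k(\alpha,s)^{\h m_\alpha},\\
g=\e\big(-(sz+ta)d\big)\,(\gamma_t\gamma'_s)^{-1}.
\end{gather*}

\begin{proposition}\label{wall}
For $\epsilon,\eta=\pm$ we have
\[
\cR_{s,I_\eta}=\Ad g\,\big(M_\eta^{-1}PM_{-\eta}\big),\qquad \Pi^{\epsilon,I_-}=\Pi^{\epsilon,I_+}W^\epsilon_{s,t},
\]
where $W^\epsilon_{s,t}=\Ad g\,\big(M_\epsilon^{-1}\e(\h\Omega^*/2)M_{-\epsilon}\big)$.
\end{proposition}

\begin{proof}
Put $y=\xi-t$. Replace each solution $\Phi$ by $\tilde\Phi=\Ad\e(atd)\big(\e(-x\xi d)\Phi\big)$. The equation becomes
\[
\partial_y\tilde\Phi=-\h\Ad\e\big((\sigma-a)yd\big)\big(\Omega^*/y+\text{holomorphic}\big)\,\tilde\Phi ,
\]
where the holomorphic term depends only on $\sigma$ modulo $n_0$. Let $Y_\sigma=(1+O(y))|y|^{-\h\Omega^*}$ be its Frobenius solution on either side of $y=0$. The gauge transformation across a wall $\sigma$ has the value $R^t_\sigma$ at $y=0$. By \eqref{comm} it takes $Y_{\sigma-}$ to $Y_{\sigma+}R^t_\sigma$.

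Let $\sigma\to\epsilon\infty$ in a fixed class modulo $n_0$. Apply the diagonal gauge transformation $\gamma\gamma_t^{-1}=|y|^{-\h m'_{(t)}}(1+O(y))$. The coefficient of the equation becomes $-\h\Ad\e(\sigma yd)(K/y+f)$. Here $f$ has no part of weight zero, and $f$ and $y\,\partial_yf$ are bounded by powers of $\log|y|$.

On $|y|\ge|\sigma|^{-1/2}$, integration by parts shows that solutions are constant up to $O(|\sigma|^{-1/3})$. On $|y|\le|\sigma|^{-1/2}$ we may drop $f$ with the same error, and what remains is \eqref{model} with $\theta=\sigma y$. Together with \eqref{large}, this gives
\[
Y_\sigma^{-1}\tilde\Phi^{I_\eta}_\sigma=|\sigma|^{-\h K}M_{\epsilon\eta}\,\gamma_t+O(|\sigma|^{-1/3}).
\]
By Stirling's formula, $G^\epsilon_\sigma=|\sigma|^{\h m_{(s)}}\gamma'_s\,(1+O(1/\sigma))$. Transporting back to a fixed $\sigma$ we obtain
\[
\tilde\Psi^{\epsilon,I_\eta}_\sigma=Y_\sigma\,P^\epsilon_\sigma\,M_{\epsilon\eta}\,\gamma_t\gamma'_s .
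\]
Here $(P^+_\sigma)^{-1}$ and $P^-_\sigma$ are the two halves of the product in Lemma \ref{P}, cut at $\sigma$. The first formula follows.

For the second, continue $Y_\sigma$ from $y<0$ to $y>0$ through the upper half plane. This produces the factor $\e(\h\Omega^*/2)$, which commutes with $P^\epsilon_\sigma$.
\end{proof}

\section{Invariant curves}\label{sec:curves}

We return to the full torus $A$. In this section $X$ has \emph{primitive weights}: every tangent weight restricts to an indivisible character of $A$.

For an attracting weight $\alpha$ let $X^\alpha=X^{\ker\alpha}$, with signs $\varepsilon^\alpha_p$ and matrices
\begin{gather*}
C^\alpha=1+\frac{\h\, b_\alpha}{\alpha(a)}+\cdots,\qquad R^\alpha=1+\frac{\h\, r_\alpha}{\alpha(a)}+\cdots,\\
r_\alpha=b_\alpha+b_\alpha^\tr-m_\alpha .
\end{gather*}
If $p$ and $q$ lie in one component of $X^\alpha$, then $\kappa_q-\kappa_p=\alpha\otimes\beta$ for some $\beta\in\Lambda^\vee$. Decompose $b_\alpha=\sum_\beta b_{\alpha\beta}$ accordingly.

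By \cite[Section 4.1]{MO}, $R_\bs$ is an ordered product of those $R^\alpha$ for which $\alpha(\bs)\in\Z+\Z\tau$. So \eqref{first} becomes
\begin{equation}\label{first2}
S=1+\h\sum b_{\alpha\beta}\,\delta\big(\alpha(a),\beta(z)\big)+O(\h^2).
\end{equation}

We use the following facts on two-pointed genus zero stable maps of nonzero degree; see \cite{BMO} and \cite[Sections 7.2--7.3]{MO}. The virtual class is $\pm\h$ times a reduced class. The reduced class pushes forward to a Steinberg correspondence in $X\times X$. In its $A$-localization at $(p,q)$ with $p\neq q$, only unbroken chains contribute, that is, chains with opposite tangent weights at each node. Such chains form connected components of the fixed locus.

Let $\mathcal M_\alpha(p,q)$ be the stack of unbroken chains from $p$ to $q$ with tangent weight $\alpha$ at $p$. Put
\[
n_\alpha(p,q)=\varepsilon^\alpha_p\varepsilon^\alpha_q\,\deg[\mathcal M_\alpha(p,q)]^{\mathrm{red}} .
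\]

\begin{lemma}\label{count}
We have $(b_\alpha)_{qp}=\pm n_\alpha(p,q)$, with a universal sign.
\end{lemma}

\begin{proof}
Choose a cocharacter $\nu_0$ with $\alpha(\nu_0)=1$. Form the $X^\alpha$-bundle over $\mathbb P^1$ with clutching function $\nu_0$, as in \cite[Chapter 8]{MO}. An auxiliary $\C^*$ acts on it. It rotates the base, acts through $\nu_0$ on the fiber over $0$, and acts trivially on the fiber over $\infty$. Invariant sections are the graphs of maps $t\mapsto\nu_0(t)y$, and such a section has the value $y$ at $\infty$.

Consider the $\C^*$-fixed two-pointed stable maps that consist of an invariant section, marked at $\infty$, and a possibly empty unbroken chain of weight $\alpha$ over $0$, with the other marked point at $p$. They form a union $\mathcal M$ of components of the fixed locus.

Evaluation at $\infty$ is proper on $\mathcal M$, because the degrees are bounded and $y$ determines the image of the curve in the affinization. All nodes have opposite weights, so by Riemann--Roch the virtual dimension is that of the attracting cell of $p$. Thus the pushforward $f$ of $[\mathcal M]^{\mathrm{vir}}$ is a class of middle dimension. It is supported on the full attracting set of $p$, and it equals the cell of $p$ away from the lower cells.

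Over $q\neq p$ the $A$-fixed locus of $\mathcal M$ is $\mathcal M_\alpha(p,q)$. Its virtual normal bundle consists of the attracting space at $q$ and the smoothing of the last node. Therefore
\[
f|_q=\eu\big(N_q^-\cap T_qX^\alpha\big)\Big(\pm\frac{\h}{\alpha(a)}\deg[\mathcal M_\alpha(p,q)]^{\mathrm{red}}+O(\h^2)\Big).
\]
This is divisible by $\h$. So $f$ is the stable envelope of $p$ by \cite[Theorem 3.3.4]{MO}, and the formula follows.
\end{proof}

Put $K_\beta=\sum_\alpha(b_{\alpha\beta}+b_{\alpha\beta}^\tr)$.

\begin{lemma}\label{stein}
For every indivisible positive $\beta$ there is a diagonal matrix $\mu_\beta$ such that $K_\beta+\mu_\beta$ commutes with all $R^\alpha$.
\end{lemma}

Here positive means positive on anti-ample classes.

\begin{proof}
Add up the reduced correspondences of all curve classes that pair with $\Lambda$ as $-\beta$, with the signs $(-1)^{\deg T^{1/2}}$. By \cite[Theorem 4.6.1]{MO}, a Steinberg correspondence has the same constant matrix in the stable bases of all chambers. So this matrix commutes with every $R^\alpha$. We compute its off-diagonal entries by localization at $\h=0$.

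An unbroken chain $f:\Sigma\to X$ from $p$ to $q$ with tangent weight $\omega$ satisfies $\kappa_q-\kappa_p=\omega\otimes\beta$. Since $\beta$ is indivisible, $\omega$ is integral. Since the weights of $X$ are primitive, $\omega=\pm\alpha$ for an attracting weight $\alpha$. By symmetry assume $\omega=\alpha$.

The dualizing sheaf $\omega_\Sigma$ is the ideal sheaf of the two marked points. So Serre duality gives
\[
H^\bullet(\Sigma,f^*TX)=T^{1/2}_p+T^{1/2}_q+H-H^\vee,\qquad H=H^\bullet(\Sigma,f^*T^{1/2}\otimes\omega_\Sigma).
\]
The first two terms cancel against the normalization of the stable bases. The others contribute $(-1)^{\rk H-\rk H^A}$, where $\rk H=\deg T^{1/2}-\frac12\dim X$.

The character of $H$ is $(T^{1/2}_p-e^\alpha T^{1/2}_q)/(e^\alpha-1)$. Its constant term shows that $(-1)^{\rk H^A}=\varepsilon^\alpha_p\varepsilon^\alpha_q$. Hence the matrix entry is $n_\alpha(p,q)$, up to a sign independent of $p$ and $q$. Now apply Lemma \ref{count}.
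\end{proof}

\section{3d mirror symmetry of stable envelopes}

\subsection{Mirror symmetry statements}

\begin{theorem}\label{thmA}
Let $X,X^!$ be a candidate pair. If \eqref{M} holds modulo $\h^2$ and \eqref{H} holds, then \eqref{M} holds.
\end{theorem}

\begin{theorem}\label{thmB}
Let $X,X^!$ be a candidate pair, both with primitive weights. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{M} holds.
\item Equation \eqref{M} holds modulo $\h^2$.
\item The curve counts of Lemma \ref{count} satisfy $b^!_{\beta\alpha}=-b^\tr_{\alpha\beta}$ for all $\alpha,\beta$.
\end{enumerate}
\end{theorem}

The second theorem follows from the first and the next lemma, which is proved in Section \ref{sec:last}.

\begin{lemma}\label{auto-H}
In the setting of Theorem \ref{thmB}, condition (3) implies \eqref{H}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmB}]
Clearly (1) implies (2). By \eqref{first2}, conditions (2) and (3) are equivalent. They imply (1) by Lemma \ref{auto-H} and Theorem \ref{thmA}.
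\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We work in rank one, and $a$ is again the original variable. Put $h(a)=\operatorname{Im}a/\operatorname{Im}\tau$.

\smallskip
\emph{Step 1: a flat grid.}
The walls cut the $(s,t)$-plane into squares $J\times I$. To the edge at $s$ in the row $I$, crossed from left to right, we attach $\cR_{s,I}$.

Now apply Section \ref{sec:rows} to the primed data, with
\[
(a,z,\h,s,t)\quad\text{replaced by}\quad(-z,-a,-\h,-t,-s).
\]
This substitution preserves $\h K$, and therefore $M_\pm$. It preserves
\[
g=\e\big(-(sz+ta-st\tau)d\big)(\gamma_t\gamma'_s)^{-1},
\]
and it turns $\h\Omega$ into $\h\Omega^*$. To the edge at $t$ in the column $J$, crossed upward, we attach $\cT_{J,t}=(\cR'_{-t,-J})^{-1}$. If $J_-<J_+$ are the alcoves adjacent to $s$, then Proposition \ref{wall} gives
\begin{equation}\label{T}
\cT_{J_\epsilon,t}=\Ad g\,\big(M_\epsilon^{-1}(P')^{-1}M_{-\epsilon}\big).
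\end{equation}
By \eqref{H}, all factors of $P$ commute with all factors of $P'$. Hence the grid is flat:
\begin{equation}\label{flat}
\cT_{J_+,t}\,\cR_{s,I_-}=\cR_{s,I_+}\,\cT_{J_-,t}.
\end{equation}
All edge matrices have period $1$ in $a$ and in $z$. The shift $(a,s)\mapsto(a+\tau,s+1)$ conjugates them by $\e(-zd)$.

\smallskip
\emph{Step 2: transport to infinity.}
For $h(a)\in J$ and $h(z)<\sup I$ put
\[
V_{J,I}=\lim_{I'\to+\infty}\varphi_{I'}^{-1}\prod_{I<t<I'}\cT_{J,t},
\]
with larger $t$ to the left. We check convergence. By Lemma \ref{P}, $(P')^{-1}$ tends exponentially fast to $\e(\h\Omega^*/2)$ as $t-h(z)\to+\infty$. On weight $n$, the exponential part of $\Ad(\e(h(a)zd)\,g)$ has absolute value
\[
\exp\big(-2\pi n\operatorname{Im}\tau\,(s-h(a))(t-h(z))\big).
\]
Use \eqref{T} with $s=\sup J$ for $n>0$, and with $s=\inf J$ for $n<0$. For $n=0$, note that the weight zero part of $W^\epsilon_{s,t}$ is $\varphi_{I_+}\varphi_{I_-}^{-1}$, by Propositions \ref{Pi} and \ref{wall}. We obtain, for some $c_0>0$,
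\begin{equation}\label{est}
\Ad\e(h(a)zd)\,\cT_{J,t}=\varphi_{I_+}\varphi_{I_-}^{-1}+O\big(e^{-c_0(t-h(z))}\big).
\end{equation}
So $V_{J,I}$ exists and is holomorphic.

Next let $h(a)\in J_\epsilon$ be close to the wall $s$. By Proposition \ref{Pi}(2), the difference $\Pi^{\epsilon,I'}-\varphi_{I'}^{-1}$ is exponentially small as $I'\to+\infty$. Using Proposition \ref{wall}, we get
\begin{equation}\label{V}
V_{J_\epsilon,I}=\lim\Pi^{\epsilon,I'}\prod_t\cT_{J_\epsilon,t}
=\Pi^{\epsilon,I}\cdot\lim\Big(\prod_t W^\epsilon_{s,t}\Big)^{-1}\prod_t\cT_{J_\epsilon,t}.
\end{equation}
The last limit exists and is holomorphic on a two-sided neighborhood of the line $h(a)=s$. Indeed, $\cT_{J_\epsilon,t}-W^\epsilon_{s,t}$ decays there at a fixed exponential rate. The products of the triangular matrices $W^\epsilon_{s,t}$, and their inverses, grow at an exponential rate that tends to zero with $|h(a)-s|$.

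Thus \eqref{V} continues $V_{J_\epsilon,I}$ across the line. By \eqref{flat} and Proposition \ref{Pi}(1),
\[
V_{J_+,I}\,\cR_{s,I}=\Delta_s\,V_{J_-,I}.
\]
To remove $\Delta_s$, put
\[
\cG_J=\prod_{w\in N^+}\e\big(\tfrac\h2(\lfloor\alpha s_0\rfloor+\tfrac12)\big)\prod_{k<\alpha s_0}\frac{1-\e(w-\h-k\tau)}{1-\e(w-k\tau)},\qquad s_0\in J .
\]
Then $\cG_{J_+}=\Delta_s\cG_{J_-}$, and $\cG_{J_-}G^-_{\sigma-}=\Xi_{\sigma+s\tau}$. The matrices $\cN=\cG^{-1}V$ satisfy
\[
\cN_{J_+,I}\,\cR_{s,I}=\cN_{J_-,I},\qquad \cN_{J,I_+}\cT_{J,t}=\cN_{J,I_-}.
\]
The primed construction transports to $s=-\infty$. It gives matrices $\cN'_{J,I}$ satisfying the same two equations. They are holomorphic for $h(z)\in I$ and $h(a)>\inf J$.

\smallskip
\emph{Step 3: identification.}
The ratio $U=\cN(\cN')^{-1}$ does not change when we cross an edge. For $h(z)\in I$ it therefore extends to a meromorphic function of $a\in\C$.

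Near the line $h(a)=s$ we compute $U$ in the square $J_-\times I$, where $\cN'$ is holomorphic. By \eqref{V} and Proposition \ref{Pi}(3), $U$ has the form \eqref{local}. Under $a\mapsto a+\tau$ and $J\mapsto J+1$, both $\cN$ and $\cN'$ are multiplied by $\e(-zd-\h u)$ on the left and by $\e(zd)$ on the right. So $U$ satisfies \eqref{auto}.

Proposition \ref{char} and its primed version now give
\[
U=S(a,z,\h)\,Y(z),\qquad U^{-1}=S'(-z,-a,-\h)\,Y'(a),
\]
with $Y,Y'$ of weight zero. Fix a square, and let $(h(a),h(z))$ lie in it. Comparing the parts of weight zero gives $Y(z)Y'(a)=1$. So $Y$ is constant, and it remains to show that $Y=1$.

Every matrix congruent to $1$ modulo $\h$ factors uniquely as a unipotent matrix of positive weights, times a matrix $[\,\cdot\,]_0$ of weight zero, times a unipotent matrix of negative weights. From $\cN=SY\cN'$ we get $[\cN]_0=Y[\cN']_0$. Both sides have period $1$ in $a$ and $z$.

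By \eqref{est}, $[\cN]_0$ tends to $\cG_J^{-1}\varphi_I^{-1}$ as $h(z)\to-\infty$. Also $\cG_J$ is holomorphic and invertible for $h(a)>\inf J$, and it tends to $\varphi'_{-J}$ as $h(a)\to+\infty$. Hence the constant Fourier coefficient of $[\cN]_0$ is $(\varphi_I\varphi'_{-J})^{-1}$. By symmetry the same holds for $[\cN']_0$. Thus $Y=1$, which proves \eqref{M2}. \qed

\subsection{Proof of Lemma \ref{auto-H}}\label{sec:last}
We first isolate the algebra. Write $\partial=[d,\cdot\,]$, and let $\{\cdot,\cdot\}$ be the anticommutator.

\begin{lemma}\label{alg}
Let $R=\sum R_ix^i$ and $R'=\sum R'_jy^j$ have constant term $1$, and let $r=R_1$ and $r'=R'_1$ be real symmetric. Assume that
\begin{enumerate}
\item $r$ and $r'$ commute with both $R$ and $R'$;
\item $\partial R=\frac x2\{\partial r,R\}$ and $\partial R'=\frac y2\{\partial r',R'\}$;
\item $R=C^\tr DC$ and $R'=C'^\tr D'C'$, where $D,D'$ are diagonal and $C-1$, $C'-1$ have positive weights.
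\end{enumerate}
Then $[R,R']=0$.
\end{lemma}

\begin{proof}
The algebra $\mathcal A$ generated by $d,r,r'$ is semisimple, since its generators are real symmetric.

Suppose first that $R$ and $R'$ have coefficients in $\mathcal A$. We show that $F=[R_i,R'_j]$ vanishes, by induction on $i+j$. Put $Z=[r,\partial r']=-[\partial r,r']$. Applying $\partial$ to (1) and using (2), we get
\[
[\partial r,R'_j]=-\tfrac12\{Z,R'_{j-1}\},\qquad [R_i,\partial r']=\tfrac12\{Z,R_{i-1}\}.
\]
By (2) and the inductive hypothesis,
\[
4\,\partial F=-\{\{Z,R'_{j-1}\},R_{i-1}\}+\{\{Z,R_{i-1}\},R'_{j-1}\}=0 .
\]
So $F$ commutes with $d$, $r$ and $r'$. It is a central commutator in a semisimple algebra, hence zero.

In general, let $\bar R$ be the projection of $R$ to $\mathcal A$, orthogonal for the trace form. This projection is a map of $\mathcal A$-bimodules, so $\bar R$ again satisfies (1) and (2). Then $Y=\bar R^{-1}R$ commutes with $r$, $r'$ and $d+\frac x2\partial r$. By induction on the order in $x$ it commutes with $d$, and so with $\mathcal A$. Define $\bar R'$ and $Y'$ in the same way.

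By the first case $[\bar R,\bar R']=0$, and it remains to show that $[Y,Y']=0$. The triangular factors of $\bar R$ and $\bar R'$ lie in $\mathcal A$. Hence $D=\bar DY$ and $D'=\bar D'Y'$ with $\bar D,\bar D'$ in $\mathcal A$. Since $D$ and $D'$ commute, the group commutator of $Y$ and $Y'$ lies in the center of $\mathcal A$. On each isotypic component it is a scalar series with determinant $1$ and constant term $1$. So it equals $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{auto-H}]
By (3), every $\beta$ with $K_\beta\neq0$ is a weight of $X^!$, hence indivisible, and $r^!_\beta=-(K_\beta+m^!_\beta)$. Below, $\beta$ runs over the attracting weights of $X^!$. Put $K^\alpha=b_\alpha+b_\alpha^\tr$. Call $(q,p)$ an \emph{edge of type} $(\alpha,\beta)$ if $(b_{\alpha\beta})_{qp}\neq0$. An edge has only one type.

\smallskip
\emph{Step 1: $r^!_\beta$ commutes with $R^\alpha$.}
Lemma \ref{stein}, applied to $X$ and to $X^!$, gives diagonal matrices $\mu_\beta$ and $\mu'_\alpha$ with
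\begin{equation}\label{two}
[K^\alpha-m_\alpha,\,K_\beta+\mu_\beta]=0,\qquad [K^\alpha+\mu'_\alpha,\,K_\beta+m^!_\beta]=0 .
\end{equation}
Subtract these and evaluate on an edge of type $(\alpha,\beta_0)$. For $\beta\ne\beta_0$ we find that $m^!_\beta-\mu_\beta$ takes equal values at the two ends.

Now sum the first equation over all $\alpha$ and $\beta$. We have $\sum K^\alpha=\sum K_\beta$, and $\sum m_\alpha$ is a scalar. So $\sum\mu_\beta$ takes equal values at the two ends. Since $\sum m^!_\beta$ is also a scalar, the same holds for $m^!_{\beta_0}-\mu_{\beta_0}$.

Thus every $m^!_\beta-\mu_\beta$ commutes with every $r_\alpha$. By Lemma \ref{chev} for $X^\alpha$ it commutes with $R^\alpha$. Lemma \ref{stein} now gives $[r^!_\beta,R^\alpha]=0$. By symmetry $[r_\alpha,R^{!\beta}]=0$.

\smallskip
\emph{Step 2: $R^\alpha$ commutes with $R^{!\beta}$.}
The entries of $R^\alpha$ have $\kappa_q-\kappa_p\in\alpha\otimes\Lambda^\vee$. So if a matrix commutes with $R^\alpha$, then so does its part supported on such entries.

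Apply this first to $\sum_\beta r^!_\beta$. The matrix $\sum_{\alpha'\neq\alpha}m_{\alpha'}$ is constant on the components of $X^\alpha$, so we get $[r_\alpha,R^\alpha]=0$.

Next restrict to $a=x\nu$, put $r=r_\alpha/\alpha(\nu)$, and apply the same remark to $\sum_\beta\beta(\lambda)r^!_\beta$. By \eqref{uv}, the matrix $[d,r^+]-[d,r^-]+2v$ commutes with $R^\alpha$. Subtract $\h/2$ times this matrix from $c$ and from $c^\tr$ in Lemma \ref{chev}. We obtain
\[
R^\alpha\big(xd+\tfrac\h2\partial r\big)=\big(xd-\tfrac\h2\partial r\big)R^\alpha .
\]
This is hypothesis (2) of Lemma \ref{alg} in the variable $\h/x$. The same statements hold for $R^{!\beta}(-y\lambda)^{-1}$, which is the R-matrix for the opposite cocharacter. So Lemma \ref{alg} gives $[R^\alpha,R^{!\beta}]=0$.

\smallskip
\emph{Step 3: the twists.}
Let $R^\alpha$ be a factor of $R_{\sigma+s\tau}$ and $R^{!\beta}$ a factor of $R^!_{\rho+t\tau}$. Since $\alpha$ and $\beta$ are indivisible, there are integral $\sigma_0,\rho_0$ with $\alpha(\sigma_0)=\alpha(\sigma)$ and $\beta(\rho_0)=\beta(\rho)$. Replacing $\sigma,\rho$ by $\sigma_0,\rho_0$ in the twists of \eqref{H} does not change the two twisted factors.

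Now $\e(\kappa(\sigma_0,t))$ commutes with $R^{!\beta}$ because $\beta(t)\in\Z$. Likewise $\e(\kappa(s,\rho_0))$ commutes with $R^\alpha$ because $\alpha(s)\in\Z$. So the two twisted factors are simultaneously conjugate to $R^\alpha$ and $R^{!\beta}$, and they commute by Step 2. This proves \eqref{H}.
\end{proof}

\end{document}
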